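\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\bD}{\overline{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vx}{\vec{\mathbf{x}}}
\newcommand{\vy}{\vec{\mathbf{y}}}
\newcommand{\va}{\vec{\mathbf{a}}}
\newcommand{\vb}{\vec{\mathbf{b}}}
\newcommand{\vc}{\vec{\mathbf{c}}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\fv}{\mathrm{fv}}
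\newcommand{\El}{\mathrm{El}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Ntime}{\mathrm{NTIME}}
\newcommand{\NEXPTIME}{\textsc{NExpTime}}
\newcommand{\twoup}[2]{2^{\uparrow #1}(#2)}
\newcommand{\link}{\rightsquigarrow}

\begin{document}
\title{The Exact Complexity of Quantifier Patterns\\ in the Separated Fragment and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voigt showed that satisfiability for the sentences of the separated fragment (SF) with degree of interaction at most $k$ is $k$-\NEXPTIME-complete.
We replace the degree by an exact measure.
A \emph{pattern} consists of a sequence of quantifiers, each binding a tuple of variables, and a graph that says which tuples may meet in an atom.
We assign to every pattern, separated or not, a \emph{rank} that is computable in polynomial time.
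Our main result is that satisfiability for a pattern of rank $k \geq 1$ is $k$-\NEXPTIME-complete if $k$ is finite, and undecidable otherwise.
For finite $k \geq 2$ the upper and lower bounds agree up to a constant factor in the topmost exponent.
The rank never exceeds the degree, and there are patterns of rank one and arbitrarily large degree.
We also show that SF-satisfiability for sentences of length $N$ requires a tower of exponentials of height $\Theta(N/\log N)$. Voigt's lower bound on this height is $\Omega(\sqrt{N/\log N})$.
\end{abstract}


\section{Introduction}

The separated fragment (SF) of Sturm, Voigt, and Weidenbach \cite{SVW} consists of the prenex sentences in which, leading existential quantifiers aside, no atom contains both a universal and an existential variable.
Voigt \cite{Voigt17} measures such a sentence by its \emph{degree} $\partial$, the largest number of quantifier blocks met by a set of existential variables that are connected through shared atoms.
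He proves that satisfiability for degree at most $k$ is $k$-\NEXPTIME-complete.
In \cite{VoigtGBSR} he extends SF to the generalized Bernays--Sch\"onfinkel--Ramsey fragment (GBSR) and derives a second hierarchy from the interaction of universal variables. See \cite{VoigtSep} for a later account of both fragments.

These theorems locate the hardest sentences of a given degree.
They do not tell how hard a given arrangement of quantifiers and atoms is.
Consider the prefix
\begin{equation}\label{eq:easy}
\forall u_1 \exists y_1 \ldots \forall u_d \exists y_d \;\, \forall x_1 \exists v_1 \ldots \forall x_d \exists v_d ,
\end{equation}
where every letter stands for a tuple, the $y_i$ may share atoms with one another, and so may the $x_i$.
Interacting existential variables meet $d$ blocks, and so do interacting universal variables.
Nevertheless, we shall see that satisfiability is in \NEXPTIME\ for all $d$.
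On the other hand, take the two prefixes
\begin{equation}\label{eq:pair}
\forall x_1 \exists y_1 \exists y_2 \forall x_2
\qquad\text{and}\qquad
\forall x_1 \exists y_1 \forall u\, \exists y_2 \forall x_2 ,
\end{equation}
where $x_1$ may share atoms with $x_2$, and $y_1$ with $y_2$.
The first class is \NEXPTIME-complete and the second is $2$-\NEXPTIME-complete, although $u$ interacts with nothing.

In the present paper we determine the complexity of \emph{every} such pattern.
Starting from the linear order of the prefix, we repeatedly apply a simple operation that turns a forest of quantifiers into a flatter one.
The \emph{rank} is the number of steps after which no universal quantifier lies above an existential one.
We prove that one step costs at most one exponential, and that no step can be saved.

The main contributions are the following.\newline
(i) A sentence of rank $k$ is equivalent to an $\exists^*\forall^*$ sentence with at most $k$-fold exponentially many existential quantifiers (Theorem~\ref{thm:upper}).
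The rank is at most the degree (Proposition~\ref{prop:compare}), so this extends the upper bound of \cite{Voigt17} to a larger class of sentences.\newline
(ii) Every single pattern of finite rank $k \geq 1$ is $k$-\NEXPTIME-hard, and every pattern of infinite rank is undecidable.
Together with (i), this yields a complete classification (Theorem~\ref{thm:main}).
In particular, GBSR contains all decidable patterns.\newline
(iii) We raise the lower bound on the tower height for unrestricted SF from $\sqrt{N/\log N}$ \cite{Voigt17} to the optimal order $N/\log N$ (Theorem~\ref{thm:tower}).

Several ingredients come from earlier work.
Patterns are essentially the prefixed graphs by which Chen and Dalmau \cite{ChenDalmau} classify model checking for quantified conjunctive formulas.
Elimination forests are a standard tool for sparse matrices \cite{Liu}.
Moving quantifiers inwards with the help of Boolean normal forms goes back to Behmann \cite{Behmann} and is the method of \cite{SVW, Voigt17}.
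Nested counters go back to Stockmeyer \cite{Stockmeyer}.
From \cite{Voigt17} we take their use in a reduction from domino problems, and the idea of replacing a forbidden equation by a bitwise comparison.
What we add is the rank, a translation that flattens all branches of a forest at the price of one exponential, and a way of relaying counter values along arbitrary patterns.

The proofs of the combinatorial facts in Section~\ref{sec:rank} are given in the appendix.


\section{Preliminaries}

Formulas may contain equality $\approx$ and constant symbols, but no other function symbols.
By $\len(\varphi)$ we mean the length of $\varphi$ over a fixed alphabet, with indices written in binary.
Hence a formula of length $N$ contains $\cO(N/\log N)$ distinct variables and atoms.
We write $[n] := \{1, \ldots, n\}$, $\Z_t := \{0, \ldots, t-1\}$, $\twoup{0}{m} := m$, and $\twoup{k+1}{m} := 2^{\twoup{k}{m}}$.
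Fractional arguments are rounded up.

A \emph{BSR sentence} is a prenex sentence with prefix $\exists^*\forall^*$.
We use the following classical facts, see \cite{BGG}.
A satisfiable BSR sentence with $e$ existential quantifiers and $c$ constants has a model of size at most $\max(1, e+c)$.
BSR-satisfiability is \NEXPTIME-complete, already for universal sentences with constants and without equality \cite{Lewis}.
Satisfiability of $\forall^*\exists^*$ sentences is undecidable.
A model of size at most $M$ for a sentence of length $N$ can be guessed and checked in time $(M+1)^{\cO(N)}$.

Let $\varphi = \exists \vy_0 \forall \vx_1 \exists \vy_1 \ldots \forall \vx_r \exists \vy_r.\, \psi$ with quantifier-free $\psi$.
It belongs to \emph{SF} if no atom contains both a variable from $\vx_1, \ldots, \vx_r$ and one from $\vy_1, \ldots, \vy_r$.
Connect two variables from $\vy_1, \ldots, \vy_r$ if they share an atom.
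The \emph{degree} $\partial_\varphi$ is the largest number of tuples $\vy_i$ met by a connected component.
If there are no such variables, $\partial_\varphi$ is $1$ or $0$, depending on whether $\varphi$ has a universal quantifier \cite{Voigt17}.

The sentence $\varphi$ belongs to \emph{GBSR} \cite{VoigtGBSR} if its atoms can be divided into sets $\mathrm{At}_0, \ldots, \mathrm{At}_r$ such that all variables of $\mathrm{At}_i$ come from $\vy_0, \ldots, \vy_i, \vx_{i+1}, \ldots, \vx_r$ and no universal variable occurs in two of the sets.
GBSR contains SF.


\section{Patterns and their rank}\label{sec:rank}

\begin{definition}[Pattern]
A \emph{pattern} $\pi$ consists of quantifiers $Q_1, \ldots, Q_n \in \{\forall, \exists\}$ and an undirected graph $G$ on the set $[n]$ of \emph{nodes}.
The class $\FO(\pi)$ contains all sentences $Q_1 \vx_1 \ldots Q_n \vx_n.\, \psi$, with nonempty tuples $\vx_v$ and quantifier-free $\psi$, in which variables from distinct tuples $\vx_u, \vx_v$ share an atom only if $uv$ is an edge of $G$.
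We write $\Sat(\pi)$ for the set of satisfiable sentences in $\FO(\pi)$.
\end{definition}

Quantified variables need not occur in $\psi$.
A node $v$ is \emph{universal} or \emph{existential} according to $Q_v$, and a \emph{block} is a maximal interval of nodes of the same kind.
Every prenex sentence $\varphi$ has its own pattern $\pi_\varphi$, with one node for each variable and an edge for any two variables that share an atom.

\subsection{Forests}

A \emph{forest} $T$ is a partial order $\preceq$ on $[n]$ such that $u \preceq v$ implies $u \leq v$, and the \emph{ancestors} $\{u \mid u \preceq v\}$ of every node $v$ form a chain.
The greatest strict ancestor of $v$ is its \emph{parent}, and $T[u] := \{v \mid u \preceq v\}$.
A forest \emph{covers} a graph if adjacent nodes are always comparable.

For a graph $H$ on $[n]$, the \emph{elimination forest} $\El(H)$ is defined by letting $\El(H)[u]$ be the connected component of $u$ in the restriction of $H$ to $\{u, \ldots, n\}$.

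\begin{lemma}\label{lem:el}
$\El(H)$ is a forest that covers $H$, and it is contained in every forest that covers $H$.
\end{lemma}

Fix a pattern, and let $T$ be a forest that covers $G$.
A node is a \emph{switch} of $T$ if it has a parent of the opposite kind.
The \emph{interface} of a node $w$ is
\[ \Int_T(w) := \{ u < w \mid u \text{ has a $G$-neighbor in } T[w] \} . \]
It consists of strict ancestors of $w$: if $u < w \preceq v$ and $uv$ is an edge, then $u$ and $w$ are both ancestors of $v$.
Let $G_T$ arise from $G$ by turning the interface of every switch into a clique, and put
\[ T' := \El(G_T) . \]
Then $T'$ covers $G$.
Since $T$ covers $G_T$, Lemma~\ref{lem:el} gives $T' \subseteq T$.

\begin{definition}[Rank]
Let $T_1$ be the linear order on $[n]$ and let $T_{j+1} := T_j'$.
A forest is \emph{mixed} if some universal node is an ancestor of an existential node.
The \emph{rank} $\rho(\pi) \in \{0, 1, \ldots, \infty\}$ is the number of indices $j$ for which $T_j$ is mixed.
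\end{definition}

The forests decrease, so $T_j$ is mixed if and only if $j \leq \rho(\pi)$.
Intuitively, $T_j$ records between which quantifiers an object from a set of $j$-fold exponential size can be passed on.

\begin{proposition}\label{prop:compare}~
\begin{enumerate}[label=(\roman*)]
\item If $\El(G)$ is mixed, then $\rho(\pi) = \infty$. Otherwise, $\rho(\pi)$ is at most the largest number of blocks met by a $G$-connected set of universal nodes.
\item For every SF sentence $\varphi$ we have $\rho(\pi_\varphi) \leq \partial_\varphi$.
\item The rank $\rho(\pi)$ is finite if and only if $\FO(\pi) \subseteq \mathrm{GBSR}$. Likewise, $\rho(\pi_\varphi)$ is finite if and only if $\varphi \in \mathrm{GBSR}$.
\end{enumerate}
\end{proposition}

By (i), a finite rank is at most $n$, and the rank can be computed in polynomial time.

\begin{example}\label{ex:ranks}~
\begin{enumerate}[label=(\alph*)]
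\item In (\ref{eq:easy}), every interface in $T_1$ consists only of nodes $y_i$ or only of nodes $x_i$. No edge is added, so $T_2 = \El(G)$ and the rank is $1$.
\item In the first pattern of (\ref{eq:pair}), both switches have the interface $\{x_1\}$, and the rank is $1$. In the second, $u$ is a switch with interface $\{x_1, y_1\}$, so $x_1 \prec y_1$ holds in $T_2$. By Proposition~\ref{prop:compare}(i) the rank is exactly $2$.
\item Take $\forall x_1 \exists y_1 \ldots \forall x_k \exists y_k$ with a clique on the $x_h$ and a clique on the $y_h$. Suppose $x_1 \prec y_1 \prec \ldots \prec x_i \prec y_i$ holds in $T_j$, where $i \geq 2$. For $h < i$, the interface of the switch $x_{h+1}$ contains $x_h$ and $y_h$. For $1 < h < i$, that of the switch $y_h$ contains $y_{h-1}$ and $x_h$. Hence the chain survives in $T_{j+1}$ up to $y_{i-1}$. So $T_k$ is mixed, and the rank is $k$.
\end{enumerate}
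\end{example}

\subsection{The classification}

Without universal nodes, $\Sat(\pi)$ is NP-complete \cite{Voigt17}.
The following theorem covers all other patterns.

\begin{theorem}\label{thm:main}
Let $\pi$ be a pattern with at least one universal node, and let $k := \max(1, \rho(\pi))$.
\begin{enumerate}[label=(\roman*)]
\item If $k = \infty$, then $\Sat(\pi)$ is undecidable.
\item If $k < \infty$, then $\Sat(\pi)$ is $k$-\NEXPTIME-complete.
\item If $2 \leq k < \infty$, there are constants $c, C > 0$ such that
\[ \Sat(\pi) \in \Ntime\bigl(\twoup{k}{CN/\log N}\bigr) \setminus \Ntime\bigl(\twoup{k}{cN/\log N}\bigr) . \]
\end{enumerate}
Moreover, for every integer $k \geq 1$, satisfiability for the class of all prenex sentences $\varphi$ with $\rho(\pi_\varphi) \leq k$ is $k$-\NEXPTIME-complete.
All lower bounds hold without equality.
\end{theorem}

The main theorem of \cite{Voigt17} follows by Proposition~\ref{prop:compare}(ii) and Example~\ref{ex:ranks}(c).

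\begin{theorem}\label{thm:tower}
There are constants $c, C > 0$ such that the satisfiability problems for SF and for GBSR lie in
$\Ntime\bigl(\twoup{CN/\log N}{2}\bigr) \setminus \Ntime\bigl(\twoup{cN/\log N}{2}\bigr)$.
The lower bound holds without equality.
\end{theorem}

The new part of Theorem~\ref{thm:tower} is the lower bound. The upper bound can also be read off from \cite{SVW, VoigtGBSR}.


\section{Translation into BSR sentences}\label{sec:upper}

Fix a sentence $\varphi = Q_1 \vx_1 \ldots Q_n \vx_n.\, \psi$ in $\FO(\pi)$.
The size of a model depends on how many quantifiers we create, and not on the Boolean connectives between them.
We therefore admit arbitrary monotone Boolean functions, including the constant ones, as connectives.

An \emph{expression} is either a literal whose atom occurs in $\varphi$, or a formula
\[ Q_v \vx_v.\, F(\eta_1, \ldots, \eta_r) , \]
where $F$ is monotone and the $\eta_i$ are expressions that quantify only nodes greater than $v$.
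We call $v$ its \emph{head}.
The \emph{size} of an expression is the number of occurrences of literals and quantified subexpressions in it.
Its \emph{height} is the nesting depth of the latter, which is at most $n$.
By $\fv(\theta)$ we denote the set of nodes that have a free variable in $\theta$.

For a forest $T$ that covers $G$, a \emph{$T$-expression} is an expression in which the free nodes of every quantified subexpression are strict $T$-ancestors of its head.
A \emph{$T$-combination} is a monotone function of $T$-expressions, and its size is the sum of their sizes.

\subsection{One step costs one exponential}

We pass from $T$ to $T'$.
For a node $t$, a \emph{$t$-piece} is a $T'$-combination $\gamma$ such that $\fv(\gamma)$ is a chain of $T'$ or contains only nodes smaller than $t$.

\begin{lemma}\label{lem:step}
Let $\theta$ be a $T$-expression of size $s$ and height $h$, and put $P := s^2 2^s$.
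Let $t$ be a node such that $\theta$ quantifies only nodes $\geq t$, and all nodes $\geq t$ in $\fv(\theta)$ are universal.
Then $\theta$ is equivalent to a conjunction of fewer than $2^s$ disjunctions, each of at most $s$ many $t$-pieces of size at most $P^h$.
The dual statement, with $\forall, \wedge$ and $\exists, \vee$ exchanged, holds as well.

Moreover, every $T$-expression $\theta$ of size $s$ and height $h$ is equivalent to a $T'$-combination $\theta^*$ of size at most $P^h$.
None of these rewritings introduces new free nodes or new quantified nodes.
\end{lemma}

\begin{proof}
We prove all statements together by induction on $h$.
The free nodes of a literal form a clique of $G$, so a literal is a $t$-piece.
Now let $h \geq 1$.

We use the following count twice.
Suppose that $\eta_1, \ldots, \eta_r$ are disjoint proper subexpressions of $\theta$, of sizes $s_1, \ldots, s_r$, and that they have been rewritten as in the lemma.
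In a conjunction of distinct disjunctions of some of the $\eta_i$, distribute $\vee$ over $\wedge$.
Each resulting disjunction selects, for every $i$, either nothing or one of the fewer than $2^{s_i}$ disjunctions of $\eta_i$.
So we obtain at most $\prod_i 2^{s_i} \leq 2^{s-1}$ disjunctions, each with at most $s-1$ pieces of size at most $P^{h-1}$.

\smallskip\noindent
\emph{Case 1: the head is universal.}
Let $\theta = \forall \vx_v.\, F(\eta_1, \ldots, \eta_r)$.
Every $\eta_i$ satisfies the hypothesis for the same $t$.
Write $F$ in monotone conjunctive normal form, rewrite the $\eta_i$ by induction, and distribute.
Then move $\forall \vx_v$ into every disjunction, and restrict its scope to those pieces $\gamma_1, \ldots, \gamma_p$ in which $v$ is free.
If there are none, drop the quantifier.

Since $v \geq t$, each $\fv(\gamma_i)$ is a chain of $T'$.
Its greatest element is $v$, because $\fv(\eta_1), \ldots, \fv(\eta_r) \subseteq [v]$.
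Hence all free nodes of $\forall \vx_v.\, \gamma_1 \vee \ldots \vee \gamma_p$ are strict $T'$-ancestors of $v$.
So this formula is a $T'$-expression and a $t$-piece.
All pieces now have size at most $s P^{h-1}$, and the whole result has size at most $2^s \cdot s \cdot s P^{h-1} = P^h$.

The dual argument proves the dual statement for existential heads.
The hypothesis always holds when $t$ is the head.
Thus $\theta^*$ is now available for all $T$-expressions of height at most $h$.

\smallskip\noindent
\emph{Case 2: the head $w$ is existential.}
If all nodes in $\fv(\theta)$ are smaller than $t$, then $\theta^*$ is a single $t$-piece.
Otherwise, $v := \max \fv(\theta)$ is a universal $T$-ancestor of $w$.
So there is a switch $w_0$ with $v \prec w_0 \preceq w$.

Descend from the root of $\theta$, and stop at every proper subexpression that has no free node in $T[w]$.
Let $\eta_1, \ldots, \eta_r$ be the occurrences at which we stop.
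Every quantified proper subexpression that we pass has a free node in $T[w]$, and therefore has its head in $T[w]$.
Consequently, no quantifier above $\eta_i$ binds a free variable of $\eta_i$.
In particular, $\fv(\eta_i) \subseteq \fv(\theta)$, and $\eta_i$ satisfies the hypothesis for $t$.

For $I \subseteq [r]$, let $\theta_I$ result from $\theta$ by replacing $\eta_i$ with \emph{false} if $i \in I$ and with \emph{true} otherwise.
After absorbing these constants into the connectives, $\theta_I$ is a $T$-expression of size at most $s$ and height at most $h$.
We claim that $\theta$ is equivalent to
\begin{equation}\label{eq:split}
\bigwedge_{I \subseteq [r]} \Bigl( \theta_I \vee \bigvee_{i \in I} \eta_i \Bigr) .
\end{equation}
Fix a structure and an assignment, and let $I_0$ be the set of those $i$ for which $\eta_i$ is false.
Then $\theta$ has the truth value of $\theta_{I_0}$, and (\ref{eq:split}) has that of $\bigwedge_{I \subseteq I_0} \theta_I$.
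The two agree by monotonicity.

Let $u \in \fv(\theta_I)$.
Then $u \leq v < w_0$.
Every literal left in $\theta_I$ contains a node from $T[w] \subseteq T[w_0]$, so $u$ has a $G$-neighbor in $T[w_0]$.
This shows $\fv(\theta_I) \subseteq \Int_T(w_0)$.
As $w_0$ is a switch, this interface is a chain of $T'$.
Hence $\theta_I^*$ is a $t$-piece of size at most $P^h$.

In (\ref{eq:split}), replace $\theta_I$ by $\theta_I^*$, rewrite the $\eta_i$ by induction, and distribute.
The count above applies, with one additional piece in each disjunction.
The remaining case of the dual statement is symmetric.
\end{proof}

\subsection{Rank and the size of small models}

\begin{theorem}\label{thm:upper}
Let $\pi$ have $n$ nodes and rank at most $k < \infty$, and let $\varphi \in \FO(\pi)$ contain $\ell$ distinct atoms.
Then $\varphi$ is equivalent to a BSR sentence with at most $\len(\varphi) \cdot \twoup{k}{6n(n+2\ell)}$ existential quantifiers.
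\end{theorem}

\begin{proof}
The matrix of $\varphi$ is a monotone function of $2\ell$ literals.
So $\varphi$ is a $T_1$-expression of size at most $s_1 := n + 2\ell$.
Since $(s^2 2^s)^n \leq 2^{3ns}$, Lemma~\ref{lem:step} turns a $T_j$-combination of size at most $s_j$ into a $T_{j+1}$-combination of size at most $s_{j+1} := 2^{3n s_j}$.
From $6n \leq 2^{3n}$ we get $6n s_{j+1} \leq 2^{6n s_j}$.
Hence $\varphi$ is equivalent to a closed $T_{k+1}$-combination $\Phi$ of size at most $\twoup{k}{6n s_1}$.

Rename the bound variables of $\Phi$ apart.
Let $\Phi_0$ be the result of deleting all existential quantifiers, and let $\vy$ list the variables they bound.
By monotonicity, $\exists \vy.\, \Phi_0$ implies $\Phi$.

For the converse, recall that $T_{k+1}$ is not mixed.
So in every existential subexpression $\exists \vy'.\, \beta$ of $\Phi$, all free variables of $\beta$ belong to $\vy$.
Given a model of $\Phi$, choose values for $\vy$ from the outside inwards, taking values for $\vy'$ that satisfy $\beta$ whenever such values exist.
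Under this assignment, $\exists \vy'.\, \beta$ and $\beta$ have the same truth value, whatever the values of the universal variables are.
Deleting the existential quantifiers therefore preserves truth, and $\Phi_0$ holds.

Finally, write the connectives of $\Phi_0$ in terms of $\wedge$ and $\vee$, and move the universal quantifiers to the front of $\Phi_0$.
This turns $\exists \vy.\, \Phi_0$ into a BSR sentence and leaves $\vy$ unchanged.
\end{proof}

\begin{corollary}\label{cor:upper}
The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:tower} hold.
\end{corollary}

\begin{proof}
Let $N := \len(\varphi)$.
A satisfiable $\varphi$ as in Theorem~\ref{thm:upper} has a model of size at most $M := 2N \cdot \twoup{k}{6n(n+2\ell)}$, which can be guessed and checked in time $M^{\cO(N)}$.
Since $n, \ell \leq N$, this time is $k$-fold exponential for fixed $k \geq 1$, even if $\pi$ varies.
For fixed $\pi$ we have $6n(n+2\ell) \in \cO(N/\log N)$, and for $k \geq 2$ the time is then $\twoup{k}{\cO(N/\log N)}$.
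For an arbitrary GBSR sentence, use $\pi_\varphi$ and $k := n \in \cO(N/\log N)$, which Proposition~\ref{prop:compare} permits.
The time is at most $\twoup{n+1}{N^{\cO(1)}} \leq \twoup{\cO(N/\log N)}{2}$.
\end{proof}


\section{Lower bounds on the computational complexity}\label{sec:lower}

A \emph{domino system} $\fD$ consists of a finite set $\cD$ and relations $\cH, \cV \subseteq \cD^2$.
It \emph{tiles} $\Z_t^2$ with \emph{initial condition} $\bD = D_0 \ldots D_{r-1}$, where $r \leq t$, if some map $\tau : \Z_t^2 \to \cD$ satisfies $\tau(p,0) = D_p$ for $p < r$ and
\[ \bigl(\tau(x,y), \tau(x+1,y)\bigr) \in \cH, \qquad \bigl(\tau(x,y), \tau(x,y+1)\bigr) \in \cV \]
for all $x, y$, with addition modulo $t$.
Let $\mathrm{DOMINO}(\fD, f)$ be the set of words $\bD$ for which $\fD$ tiles $\Z_{f(|\bD|)}^2$ with initial condition $\bD$.
We need two consequences of Theorems~6.1.2 and~6.1.8 in \cite{BGG}.

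\begin{proposition}[\cite{BGG}]\label{prop:domino}~
\begin{enumerate}[label=(\roman*)]
\item For every language in $k$-\NEXPTIME, $k \geq 1$, there are a domino system $\fD$, a polynomial $q$ with $q(r) \geq r+2$, and a length-preserving polynomial-time map $w \mapsto \bD$ such that $w$ is in the language if and only if $\bD \in \mathrm{DOMINO}(\fD, \twoup{k}{q(r)})$.
\item Let $f$ be time constructible with $f(c'r)^2 \in o(f(r))$ for some $c' > 0$. Suppose that, for every $\fD$, $\mathrm{DOMINO}(\fD, f)$ reduces to a problem $\mathcal{L}$ in polynomial time with outputs of length $\cO(r \log r)$. Then $\mathcal{L} \notin \Ntime(f(cN/\log N))$ for some $c > 0$.
\end{enumerate}
\end{proposition}

Part (ii) applies to $f(r) = \twoup{k}{r}$ and to $f(r) = \twoup{r}{2}$, with $c' = 1/4$.
The next three subsections establish the following reduction.

\begin{lemma}\label{lem:reduction}
Fix a domino system $\fD$ and a pattern $\pi$ of finite rank $k \geq 1$.
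Given $m \geq 2$ in unary and a word $\bD$ with $|\bD| \leq m$, one can compute in polynomial time a sentence in $\FO(\pi)$ of length $\cO(m \log m)$ that is satisfiable if and only if $\fD$ tiles the torus of side $\twoup{k}{m}$ with initial condition $\bD$.
\end{lemma}

\subsection{Relaying values along a pattern}\label{sec:links}

In this subsection every variable is assigned to a node, and each node has infinitely many variables.
A \emph{$\pi$-formula} is built by $\wedge$, $\vee$, and quantifiers from quantifier-free formulas whose atoms respect $G$.
A variable of node $v$ may be bound only by $Q_v$, and all quantifiers in its scope must belong to nodes $\geq v$.
A closed $\pi$-formula is equivalent to a sentence in $\FO(\pi)$: rename the bound variables apart, move the quantifiers to the front in the order of their nodes, and add dummy variables where necessary.
If $\pi$ has a universal node, every universal sentence can be viewed as a $\pi$-formula by assigning all its variables to that node.

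We use constants $c_0, \ldots, c_{m-1}$, unary predicates $L_0, L_1, \ldots$ for \emph{levels}, and binary predicates $B_1, B_2, \ldots$
The atom $B_j(a,i)$ is read as ``bit $i$ of $a$ is set''.
A structure is \emph{$j$-extensional} if $L_0 = \{c_0, \ldots, c_{m-1}\}$ and, for $1 \leq h \leq j$, any two distinct $a, b \in L_h$ disagree on $B_h(\cdot, i)$ for some $i \in L_{h-1}$.
We also admit $j = \infty$, with a separate convention: every structure is $\infty$-extensional, and $L_\infty(a)$ stands for \emph{true}.

\begin{definition}[Link]
Let $u < v$, and let $a$ and $b$ be variables of $u$ and $v$.
A \emph{$j$-link} from $u$ to $v$ is a $\pi$-formula $C(a,b)$ that quantifies only nodes $> v$ and has the following meaning for $a, b \in L_j$ in every $j$-extensional structure.
If $v$ is existential, it says $a = b$. If $v$ is universal, it says $a \neq b$.
We write $u \link_j v$ if there is such a link.
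\end{definition}

Given a link $C$ and a $\pi$-formula $\chi$ that quantifies only nodes $\geq v$, define the $\pi$-formula
\[
[b := a]\,\chi \;:=\;
\begin{cases}
\exists b.\; L_j(b) \wedge C(a,b) \wedge \chi & \text{if $v$ is existential,} \\
\forall b.\; \neg L_j(b) \vee C(a,b) \vee \chi & \text{if $v$ is universal.}
\end{cases}
\]
In a $j$-extensional structure, and for $a \in L_j$, it holds if and only if $\chi$ holds with $b$ set to $a$.
So a link lets us copy a value from node $u$ to node $v$.

\begin{lemma}\label{lem:links}
Put $T_\infty := \El(G)$.
For every $j \in \{1, 2, \ldots, \infty\}$, the reflexive and transitive closure $\link_j^*$ is a forest that contains $T_j$.
\end{lemma}

\begin{proof}
Suppose $u \link_j w$ and $v \link_j w$ with $u < v$.
Let $a, b$ be variables of $u, v$, and let $a', b'$ be variables of $w$.
Then
\[ [a' := a]\,[b' := b]\; a' \approx b' \qquad\text{or}\qquad [a' := a]\,[b' := b]\; a' \not\approx b' \]
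is a $j$-link from $u$ to $v$, depending on the kind of $v$.
Hence, if $v$ is the greatest node with $v \link_j w$, the strict ancestors of $w$ under $\link_j^*$ are exactly the ancestors of $v$.
By induction on $w$ they form a chain, so $\link_j^*$ is a forest.

Along an edge of $G$, one of $a \approx b$ and $a \not\approx b$ is a link.
By Lemma~\ref{lem:el}, this settles $j = \infty$.
For $j = 1$, any two nodes $u < v$ are linked by
\begin{equation}\label{eq:base}
\theta_1(a,b) := \bigwedge_{p < m} \bigl( B_1(a, c_p) \leftrightarrow B_1(b, c_p) \bigr)
\end{equation}
or by its negation.

For the step from $j$ to $j+1$, it suffices by Lemma~\ref{lem:el} to show $u \link_{j+1} v$ for all nodes $u < v$ in the interface of a switch $w$ of $T_j$.
Choose $G$-neighbors $u', v' \in T_j[w]$ of $u$ and $v$.
Let $w'$ be whichever of $w$ and its parent is of the kind opposite to $v$.
Since $v$ is a strict ancestor of $w$ and $v \neq w'$, we have $v < w'$.
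Moreover, $u', v' \in T_j[w']$.
By induction there are paths of $j$-links, possibly of length zero, from $w'$ to $u'$ and from $w'$ to $v'$.

Take a variable $i$ of $w'$, and copy it along both paths, using fresh variables.
Let $i_1$ and $i_2$ be the final copies, which belong to $u'$ and $v'$.
Let $R$ be the sequence of all these copy operators, sorted by target node with the smallest outermost.
Nodes increase along each path, so every copy is made before it is used.
Define
\[
C(a,b) :=
\begin{cases}
\forall i.\; \neg L_j(i) \vee R\, \bigl( B_{j+1}(a, i_1) \leftrightarrow B_{j+1}(b, i_2) \bigr) & \text{if $v$ is existential,} \\
\exists i.\; L_j(i) \wedge R\, \bigl( B_{j+1}(a, i_1) \leftrightarrow \neg B_{j+1}(b, i_2) \bigr) & \text{if $v$ is universal.}
\end{cases}
\]
The quantifier of $i$ is $Q_{w'}$, and the two displayed $B$-atoms lie on the edges $uu'$ and $vv'$.
So $C$ is a $\pi$-formula that quantifies only nodes $> v$.
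A $(j+1)$-extensional structure is $j$-extensional, so there $i_1$ and $i_2$ receive the value of $i$.
Thus $C$ says that $a$ and $b$ agree on all bits in $L_j$, or that they differ on one, respectively.
It is a $(j+1)$-link.
\end{proof}

For fixed $\pi$ and $j$, the parameter $m$ enters the constructed links only through a bounded number of copies of (\ref{eq:base}).
They have length $\cO(m \log m)$ and can be computed in polynomial time.

\begin{corollary}\label{cor:link}
If $T_j$ is mixed, then $x \link_j y$ holds for some universal node $x$ and some existential node $y$.
\end{corollary}

\begin{proof}
A path of links from a universal node to an existential node contains such a step.
\end{proof}

\subsection{Enforcing a large domain}\label{sec:domain}

Let $k \geq 1$, $m \geq 2$, and $t_j := \twoup{j}{m}$.
For each level $j \leq k$ we add a binary predicate $S_j$ and a constant $z_j$, where $z_0 := c_0$.
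Level $j$ is \emph{standard} in a structure if $L_j$ can be identified with $\Z_{t_j}$ so that $z_j = 0$ and $S_j$ is the successor relation modulo $t_j$.

Let $\alpha$ be the conjunction of the universal closures of the following formulas.
For all $j \leq k$ we take
\[ L_j(z_j), \qquad S_j(a,b) \to L_j(a) \wedge L_j(b) . \]
For level $0$ we take
\[
\begin{gathered}
L_0(a) \leftrightarrow \bigvee_{p<m} a \approx c_p, \qquad
\bigwedge_{0<p<m} c_p \not\approx c_0, \qquad
\bigwedge_{p<m} S_0(c_p, c_{(p+1) \bmod m}), \\
S_0(a,b) \wedge S_0(a,b') \to b \approx b' .
\end{gathered}
\]
For $1 \leq j \leq k$ we take the formulas below, with $a, b$ restricted to $L_j$ and $i, i'$ restricted to $L_{j-1}$.
The symbol $\oplus$ is exclusive or.
The auxiliary atom $K_j(a,i)$ stands for the carry at position $i$, and $A_j(a,b,i)$ for agreement below position $i$.
\begin{align}
& \neg B_j(z_j, i) \wedge K_j(a, z_{j-1}) \wedge A_j(a, b, z_{j-1}) \label{ax:start} \\
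& S_{j-1}(i,i') \wedge i' \not\approx z_{j-1} \;\to\; \bigl( K_j(a,i') \leftrightarrow (K_j(a,i) \wedge B_j(a,i)) \bigr) \label{ax:carry} \\
& S_{j-1}(i,i') \wedge A_j(a,b,i) \wedge \bigl( B_j(a,i) \leftrightarrow B_j(b,i) \bigr) \;\to\; A_j(a,b,i') \wedge ( i' \approx z_{j-1} \to a \approx b ) \label{ax:ext} \\
& S_j(a,b) \;\to\; \bigl( B_j(b,i) \leftrightarrow (B_j(a,i) \oplus K_j(a,i)) \bigr) \label{ax:succ}
\end{align}
The length of $\alpha$ lies in $\cO(k \log k + m \log m)$.

Let $\cN$ be the structure with domain $\Z_{t_k}$, $L_j := \Z_{t_j}$, $c_p := p$, $z_j := 0$, and the cyclic successor on $\Z_{t_j}$ as $S_j$.
In $\cN$, $B_j(a,i)$ says that bit $i$ of $a$ is $1$, $K_j(a,i)$ says that all lower bits of $a$ are $1$, and $A_j(a,b,i)$ says that $a$ and $b$ agree on all lower bits.
Then $\cN$ satisfies $\alpha$ and is $k$-extensional.

\begin{lemma}\label{lem:boot}
Let $\cA \models \alpha$. Then level $0$ is standard.
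If $1 \leq j \leq k$ and all levels below $j$ are standard, then $\cA$ is $j$-extensional.
If, in addition, every element of $L_j$ has an $S_j$-successor, then level $j$ is standard.
\end{lemma}

\begin{proof}
If $c_p = c_q$ with $p < q$, then following the functional relation $S_0$ for $m-q$ steps gives $c_{p+m-q} = c_0$, which is excluded.
So the $c_p$ are distinct, and level $0$ is standard.

Let level $h-1$ be standard, and identify $L_{h-1}$ with $\Z_{t_{h-1}}$.
Give $a \in L_h$ the value $\mathrm{val}(a) \in \Z_{t_h}$ whose binary digits are the $B_h(a,i)$.
If $\mathrm{val}(a) = \mathrm{val}(b)$, then (\ref{ax:start}) and (\ref{ax:ext}) yield $A_h(a,b,i)$ for $i = 0, 1, \ldots$ in turn.
At the last position, (\ref{ax:ext}) yields $a = b$.
Thus $\mathrm{val}$ is injective on $L_h$.
Applying this to all $h \leq j$ shows that $\cA$ is $j$-extensional.

By (\ref{ax:start}) and (\ref{ax:carry}), $K_j(a,i)$ holds exactly if all bits of $a$ below $i$ are $1$.
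By (\ref{ax:succ}), $S_j(a,b)$ therefore implies $\mathrm{val}(b) = \mathrm{val}(a) + 1$ modulo $t_j$.
We also have $\mathrm{val}(z_j) = 0$.
If successors always exist, $\mathrm{val}$ is thus a bijection from $L_j$ to $\Z_{t_j}$ under which $S_j$ is the cyclic successor.
\end{proof}

Now let $\pi$ have rank $k$.
For every $j \leq k$, Corollary~\ref{cor:link} provides a $j$-link from a universal node $x$ to an existential node $y$.
With a variable $a$ of $x$ and variables $b, b'$ of $y$, we form the closed $\pi$-formula
\[ \varepsilon_j := \forall a.\; \neg L_j(a) \vee [b := a]\, \exists b'.\, S_j(b,b') . \]
In a $j$-extensional structure it says that every element of $L_j$ has a successor.
Put $\Omega := \alpha \wedge \varepsilon_1 \wedge \ldots \wedge \varepsilon_k$.
Then $\cN \models \Omega$.
By Lemma~\ref{lem:boot} and induction on $j$, all levels up to $k$ are standard in every model of $\Omega$.
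Since $\Omega$ has length $\cO(m \log m)$, the height of the tower in Theorem~\ref{thm:upper} is optimal for every pattern:

\begin{corollary}
For every pattern $\pi$ of finite rank $k \geq 1$ and every $m \geq 2$, $\FO(\pi)$ contains a satisfiable sentence of length $\cO(m \log m)$ all of whose models have at least $\twoup{k}{m}$ elements.
\end{corollary}

\subsection{Formalizing a tiling}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\bD = D_0 \ldots D_{r-1}$.
We use every tile as a binary predicate and add constants $f_0, \ldots, f_r$.
Let $\eta$ be the universal sentence stating, for all $x, x', y, y' \in L_k$, that exactly one tile $D$ satisfies $D(x,y)$ and that
\begin{gather*}
S_k(x,x') \to \bigvee_{(D,D') \in \cH} D(x,y) \wedge D'(x',y), \qquad
S_k(y,y') \to \bigvee_{(D,D') \in \cV} D(x,y) \wedge D'(x,y'), \\
f_0 \approx z_k \wedge \bigwedge_{p<r} \bigl( S_k(f_p, f_{p+1}) \wedge D_p(f_p, z_k) \bigr) .
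\end{gather*}
Level $k$ is standard in every model of $\Omega \wedge \eta$, so such a model defines a tiling of $\Z_{t_k}^2$ with initial condition $\bD$.
Conversely, such a tiling expands $\cN$ to a model of $\Omega \wedge \eta$.
This sentence is a closed $\pi$-formula, and its prenex form has length $\cO(m \log m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are in Corollary~\ref{cor:upper}.
If $\rho(\pi) = 0$, then $\Sat(\pi)$ is \NEXPTIME-hard because every universal sentence can be expressed in $\FO(\pi)$.
If $1 \leq \rho(\pi) < \infty$, then Lemma~\ref{lem:reduction} with $m := q(r)$ and Proposition~\ref{prop:domino}(i) give $k$-\NEXPTIME-hardness.
With $m := \max(2,r)$, Proposition~\ref{prop:domino}(ii) gives the lower bound in (iii).
For the class of all sentences of rank at most $k$, hardness follows from the pattern in Example~\ref{ex:ranks}(c).
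Its sentences are SF sentences of degree at most $k$, so Proposition~\ref{prop:compare}(ii) applies to them.

If $\rho(\pi) = \infty$, then $\El(G)$ is mixed by Proposition~\ref{prop:compare}(i).
Corollary~\ref{cor:link} yields an $\infty$-link from a universal node $x$ to an existential node $y$.
An arbitrary sentence $\forall \va\, \exists \vc.\, \psi(\va, \vc)$ with $\va = a_1 \ldots a_p$ is equivalent to the $\pi$-formula
\[ \forall \va.\; [b_1 := a_1] \ldots [b_p := a_p]\; \exists \vc.\, \psi(\vb, \vc) , \]
where $\va$ belongs to $x$ and $\vb, \vc$ belong to $y$.
Hence $\Sat(\pi)$ is undecidable.
Equality is removed in Section~\ref{sec:equality}.
\end{proof}

\subsection{Unrestricted SF}

To obtain the optimal tower height, we must enforce $k$ levels with a constant number of atoms per level.
We do so with one nested formula that provides the successors on all levels at once.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
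The upper bound is in Corollary~\ref{cor:upper}.
Let $m := 2$.
Starting from (\ref{eq:base}), define
\begin{align*}
\theta_{j+1}(a,b) &:= \forall i.\; L_j(i) \to \exists i' i''.\; S_j(i',i'') \wedge \theta_j(i,i') \wedge \bigl( B_{j+1}(a,i) \leftrightarrow B_{j+1}(b,i') \bigr) , \\
\Theta_j &:= \forall a.\; L_j(a) \to \exists b\, b'.\; S_j(b,b') \wedge \theta_j(a,b) .
\end{align*}
The first argument of each $\theta_j$ is always universal, and the second is always existential.
So the prenex form of $\Theta_k$ belongs to SF.
Its length lies in $\cO(k \log k)$.
In $\cN$ we have $\theta_j(a,a)$ for all $a \in L_j$, by induction on $j$.
Hence $\cN \models \Theta_k$.

Let $\cA \models \alpha \wedge \Theta_k$.
Any true instance of $\theta_{j+1}$ implies $\Theta_j$, and $L_{j+1}$ is nonempty.
So $\Theta_{j+1}$ implies $\Theta_j$, and all of $\Theta_1, \ldots, \Theta_k$ hold in $\cA$.
If $\cA$ is $j$-extensional, then $\theta_j(a,b)$ implies $a = b$ for $a, b \in L_j$, again by induction on $j$.
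In that case $\Theta_j$ gives every element of $L_j$ a successor.
By Lemma~\ref{lem:boot}, the levels $0, \ldots, k$ are therefore standard, one after the other.

Given $\fD$ and a word $\bD$ of length $r \geq 1$, put $k := r$.
Then $\alpha \wedge \Theta_k \wedge \eta$ yields an SF sentence of length $\cO(r \log r)$ that is satisfiable if and only if $\bD \in \mathrm{DOMINO}(\fD, \twoup{r}{2})$.
Proposition~\ref{prop:domino}(ii) gives the lower bound for SF, and hence for GBSR.
\end{proof}

\subsection{Removing equality}\label{sec:equality}

As in \cite{Voigt17}, replace $\approx$ by a fresh binary predicate $E$, and add the axioms stating that $E$ is a congruence for all predicates.
A model of the original sentence satisfies the new one when $E$ is the identity.
A model of the new sentence, factored by $E$, satisfies the original one.
The replacement does not change which variables share atoms, and the axioms are universal.
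So we stay within $\FO(\pi)$ or SF, respectively.
In the tiling reductions all predicates have arity at most three, so for fixed $\fD$ the axioms add $\cO(k \log k)$ to the length.
All stated bounds are preserved.


\section{Conclusion}

The quantifier prefix and the co-occurrence graph together determine the complexity of satisfiability, and the rank says how.
Each step from $T_j$ to $T_{j+1}$ can be carried out at the cost of one exponential, and each step that starts from a mixed forest provides one more level of counters.
Hence no measure that depends only on the pattern can give a tower of smaller height.

The classification concerns tuples of unbounded length and arbitrary matrices.
It does not distinguish classes such as $\exists^*\forall\exists^*$, whose decidability rests on a bound on the number of variables.
Nor does it take the Boolean structure into account.
It would be interesting to know which measures replace the rank for Horn and for Krom matrices.


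\appendix
\section{Details regarding Section~\ref{sec:rank}}

\begin{proof}[Proof of Lemma~\ref{lem:el}]
We have $u \preceq v$ in $\El(H)$ if and only if some path of $H$ leads from $u$ to $v$ through nodes $\geq u$.
Concatenating paths shows that $\preceq$ is transitive, and that $u \preceq w$, $v \preceq w$, and $u \leq v$ imply $u \preceq v$.
So $\El(H)$ is a forest, and it clearly covers $H$.

Let $T$ be a forest that covers $H$, let $p \in T[u]$, and let $q \geq u$ be adjacent to $p$.
If $q$ is a descendant of $p$, then $q \in T[u]$.
Otherwise $q$ and $u$ are both ancestors of $p$, and again $q \in T[u]$.
So a path that starts in $u$ and uses only nodes $\geq u$ never leaves $T[u]$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $C$ be a connected component of the restriction of $G$ to $\{t, \ldots, n\}$ whose nodes are all of the same kind.
Let $w \geq t$ and $j < \infty$.
If $T_j[w]$ contains a node in $C$ and a node outside $C$, then $C \cap \{w, \ldots, n\}$ meets at least $j$ blocks.
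\end{lemma}

\begin{proof}
The case $j = 1$ is trivial.
For $j+1$, the set $T_{j+1}[w]$ is connected in $G_{T_j}$.
So it contains nodes $u \in C$ and $v \notin C$ that are adjacent in $G_{T_j}$.
Both are $\geq t$, hence $uv$ is not an edge of $G$.
Thus $u$ and $v$ lie in the interface of a switch $w'$ of $T_j$.

Their $G$-neighbors in $T_j[w']$ lie in $C$ and outside $C$, respectively.
By induction, $C \cap \{w', \ldots, n\}$ meets at least $j$ blocks.
If $p$ is the parent of $w'$, then $w \leq u \leq p < w'$ and $Q_p \neq Q_{w'}$.
So $u$ lies in an earlier block than $w'$ and contributes one more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(i) Every $T_j$ covers $G$ and thus contains $\El(G)$.
If $\El(G)$ is mixed, so are all $T_j$.
Otherwise, suppose that $x \prec y$ holds in $T_j$ for a universal $x$ and an existential $y$.
The set $C := \El(G)[x]$ is connected and contains only universal nodes, so $y \notin C$.
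By Lemma~\ref{lem:blocks} with $t = w = x$, it meets at least $j$ blocks.

(ii) Let $x \prec y$ in $T_j$ be as before, and let $C$ be the component of $y$ in the restriction of $G$ to $\{x, \ldots, n\}$.
No leading existential variable comes after $x$.
By separateness, $C$ contains only existential nodes, so $x \notin C$.
By Lemma~\ref{lem:blocks} with $t = w = x$, it meets at least $j$ blocks.
Hence $j \leq \partial_\varphi$.

(iii) Consider the following condition on a pattern.
\begin{itemize}
\item[($*$)] If $C$ is a component of the restriction of $G$ to the universal nodes, then every existential neighbor of $C$ precedes all nodes of $C$.
\end{itemize}
If ($*$) fails for $C$, then $\min C$ is an ancestor of an existential node in $\El(G)$.
Conversely, let a path lead from a universal node $x$ to an existential node through nodes $\geq x$.
The first existential node on it violates ($*$) for the component of $x$.
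By (i), the rank is thus finite exactly if ($*$) holds.

A sentence $\varphi$ belongs to GBSR if and only if $\pi_\varphi$ satisfies ($*$).
Indeed, in a division as required for GBSR, all atoms that meet $C$ lie in one set $\mathrm{At}_i$, which implies ($*$).
Given ($*$), put these atoms into $\mathrm{At}_i$, where $\vx_{i+1}$ is the first tuple that meets $C$, and put the atoms without universal variables into $\mathrm{At}_r$.

Finally, if $\pi$ satisfies ($*$), then so does $\pi_\varphi$ for every $\varphi \in \FO(\pi)$.
And $\pi = \pi_\varphi$ holds for a sentence $\varphi \in \FO(\pi)$ with one variable for each node and one atom for each edge.
\end{proof}

\end{document}
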